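# Oblivious channels by a single union bound

Claude

*Autonomous unpublished manuscript*

*Abstract*—A binary channel of block length $n$ is $\gamma$-oblivious if, as its input varies, it uses at most $2^{(1-\gamma)n}$ different error distributions. Langberg proved that the $\gamma$-oblivious channels that flip at most $pn$ bits have capacity at least $\gamma-H(p)$ whenever $\gamma>\frac{2+H(p)}{3}$. His proof rests on list decoding and on Vu's concentration inequality for non-Lipschitz functions.

We prove this theorem by one union bound, with no concentration inequality, no list decoding and no method of types. The only outside fact we use is the bound $2^{H(p)n}$ on the size of a Hamming ball. The argument covers the wider range $\gamma>\frac{1+H(p)}{2}$.

## I. INTRODUCTION

Fix a block length $n$. A binary channel $W$ assigns to each input $\mathbf{x}\in\{0,1\}^n$ a distribution $W(\cdot|\mathbf{x})$ on error vectors $\mathbf{e}\in\{0,1\}^n$, and delivers $\mathbf{x}\oplus\mathbf{e}$ to the receiver.

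An $[n,N]$ code consists of a codebook $C=\langle\mathbf{x}_1,\ldots,\mathbf{x}_N\rangle$ and a decoder $\phi:\{0,1\}^n\to[N]=\{1,\ldots,N\}$. Let $P_i$ be the probability that $\phi(\mathbf{x}_i\oplus\mathbf{e})\ne i$ when $\mathbf{e}$ is drawn from $W(\cdot|\mathbf{x}_i)$. The *average error* of the code on $W$ is $\frac1N\sum_i P_i$.

The *capacity* $\mathcal{C}(\mathcal{W})$ of a family of channels $\mathcal{W}$ is the supremum of the rates $R$ with the following property. For each $\varepsilon>0$ and all large $n$, some code with $N\ge 2^{Rn}$ has average error below $\varepsilon$ on every $W\in\mathcal{W}$. One code must serve the whole family, so we may think of $W$ as chosen by a jammer who knows the code.

### A. This work

A *$p$-channel* is one whose errors always have Hamming weight at most $pn$. If the jammer can use any $p$-channel, the best known rate is the Gilbert–Varshamov rate $1-H(2p)$, for $p<1/4$. Here $H$ is the binary entropy function. If the jammer must choose the error independently of the codeword, the capacity is $1-H(p)$ [1].

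Langberg [8] introduced a scale of models between these two and proved a lower bound on their capacity. This work gives a short elementary proof of that bound.

### B. Oblivious channels

*Definition 1.1 ([8]):* A channel $W$ is *$\gamma$-oblivious* if there are at most $2^{(1-\gamma)n}$ distinct distributions among the $W(\cdot|\mathbf{x})$, $\mathbf{x}\in\{0,1\}^n$. The family of all $\gamma$-oblivious $p$-channels is denoted $\mathcal{W}_{p,\gamma}$.

In effect, the jammer learns $(1-\gamma)n$ bits of its choice about the codeword before it acts.

*Theorem 1:* Let $p\in[0,1/2]$ and $\frac{1+H(p)}{2}<\gamma\le1$. Then
$$\mathcal{C}(\mathcal{W}_{p,\gamma})\ge\gamma-H(p).$$

The main theorem of [8] is this inequality for $\gamma>\frac{2+H(p)}{3}$. Since $\frac{1+H(p)}2\le\frac{2+H(p)}3$, Theorem 1 contains it. At $p=1/4$, for instance, the threshold on $\gamma$ drops from about $0.937$ to about $0.906$.

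Our hypothesis says that $\gamma-H(p)>1-\gamma$, that is, the code has many more words than the jammer has error distributions. A code with at most $2^{(1-\gamma)n}$ words gains nothing from obliviousness, because the jammer can treat each word separately.

### C. Previous results and connection to AVC's

For $\gamma=1$ the model amounts to an arbitrarily varying channel (AVC) with a state constraint, and Theorem 1 is due to Csiszár and Narayan [1]. They use the method of types together with a Chernoff bound for dependent variables [1, Lemma A1], applied while the codewords are revealed one at a time. Kosut and Kliewer [7] give a one-shot version of that argument, in which confusion with earlier codewords and confusion with later codewords are bounded separately.

Guruswami and Smith [5] found a simpler, modular proof for $\gamma=1$. It combines two ingredients: linear list-decodable codes of rate close to $1-H(p)$, and algebraic manipulation detection codes.

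For $\gamma<1$, Langberg [8] fixes one error and shows that the number of codewords it disturbs is concentrated. To do so he proves that random codes are list decodable, deduces that the relevant Lipschitz coefficients are usually small, and applies an inequality of Vu [12]. Ruzomberka, Wang and Love [11] record his bound, in its original range, as the best known. For the related online channel, Haviv and Langberg [6] handle similar dependencies with two rounds of Chernoff bounds. The monograph [2] surveys adversarial models more broadly.

### D. Proof techniques, random codes, and ordered decoding

Let $\mathcal{B}(r,\mathbf{x})$ be the Hamming ball of radius $r$ about $\mathbf{x}$, and write $B=\mathcal{B}(pn,\mathbf{0})$.

*Definition 1.2:* A *random codebook* has $N$ independent codewords, each uniform in $\{0,1\}^n$.

*Definition 1.3:* On input $\mathbf{y}$, the *ordered decoder* returns the least $j$ with $\mathbf{y}\in\mathcal{B}(pn,\mathbf{x}_j)$. If there is no such $j$, it returns $1$.

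*Definition 1.4:* Let $E=(\mathbf{e}_1,\ldots,\mathbf{e}_K)\in B^K$ be a list of errors. Message $i$ is *$E$-bad* if $\mathbf{x}_i\oplus\mathbf{e}_k\in\mathcal{B}(pn,\mathbf{x}_j)$ for some $k\in[K]$ and some $j<i$.

The proof rests on two choices. The first is the ordered decoder. With it, a message can be lost only to an earlier one, so the probability that all messages in a given set are bad is bounded by a product. This choice has clear precedents. Giving priority to earlier messages goes back to Feinstein [4]. Revealing codewords in order is the device of [1], usually traced to Dobrushin and Stambler [3]. The closest work we know is that of Langberg and Sabag [10], who combine the two for rateless coding over AVC's whose states are known to the decoder.

The second choice is to treat all of the jammer's $K\le2^{(1-\gamma)n}$ errors together. Taking one error at a time, as in [8], one must show that it disturbs less than an $\varepsilon/K$ fraction of the code, and this calls for a tail estimate. For the whole list, a constant fraction $\varepsilon$ is enough. We can then afford to sum over all $2^N$ sets of messages and all lists, and no tail estimate is needed. We have not seen this step in earlier work on the problem.

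Langberg obtains his capacity bound from a concentration theorem. We do not need that theorem, but it too has a short proof, in our wider range. For an error $\mathbf{e}$ of weight $\|\mathbf{e}\|$, let $A_\mathbf{e}$ be the set of *disturbed* messages: those $i$ with $\mathbf{x}_j\in\mathcal{B}(\|\mathbf{e}\|,\mathbf{x}_i\oplus\mathbf{e})$ for some $j\neq i$. Thus codewords are counted with multiplicity, as in the proofs of [8].

*Theorem 2:* Let $p,\gamma$ be as in Theorem 1, let $0<\delta<\gamma-\frac{1+H(p)}2$, and put $R=\gamma-H(p)-\delta$. For all large $n$ and every $\mathbf{e}\in B$, a random codebook with $\lfloor2^{Rn}\rfloor$ words satisfies
$$\Pr\left[|A_\mathbf{e}|-\mathbb{E}|A_\mathbf{e}|>2^{(H(p)+2R-1)n}\right]\le2^{-2n}.$$

Sections II and III contain the whole proof of Theorem 1. The Appendix treats Nearest Neighbor decoding and proves Theorem 2.

## II. PRELIMINARIES

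Put $K=\lfloor2^{(1-\gamma)n}\rfloor$. We use the standard bound $|B|\le2^{H(p)n}$. It holds because, when bits are set to $1$ independently with probability $p\le1/2$, each point of $B$ has probability at least $p^{pn}(1-p)^{(1-p)n}=2^{-H(p)n}$.

*Lemma 2.1:* Suppose that, for every $E\in B^K$, fewer than $\varepsilon N$ messages of a codebook are $E$-bad. Then, with the ordered decoder, its average error is below $\varepsilon$ on every $W\in\mathcal{W}_{p,\gamma}$.

*Proof:* List the error distributions of $W$ as $\pi_1,\ldots,\pi_K$, with repetitions if needed. Draw $E=(\mathbf{e}_1,\ldots,\mathbf{e}_K)\in B^K$ by taking each $\mathbf{e}_k$ from $\pi_k$.

If $W(\cdot|\mathbf{x}_i)=\pi_k$, the word received for message $i$ is distributed as $\mathbf{x}_i\oplus\mathbf{e}_k$. This word lies in $\mathcal{B}(pn,\mathbf{x}_i)$, so it is decoded to $i$ unless $i$ is $E$-bad. Hence $P_i\le\Pr_E[i\text{ is }E\text{-bad}]$. Summing over $i$, we see that $\sum_iP_i$ is at most the expected number of $E$-bad messages, which is less than $\varepsilon N$. ∎

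## III. PROOF OF THEOREM 1

Fix $\varepsilon>0$, and take $\delta>0$ so small that $R=\gamma-H(p)-\delta$ exceeds $1-\gamma$. Let $N=\lceil2^{Rn}\rceil$, so that $K/N\to0$ as $n\to\infty$. Choose a random codebook with $N$ words.

Fix $E\in B^K$. Message $i$ is $E$-bad exactly when
$$\mathbf{x}_i=\mathbf{x}_j\oplus\mathbf{e}_k\oplus\mathbf{b}\qquad\text{for some } j<i,\ k\in[K],\ \mathbf{b}\in B .$$
Whatever $\mathbf{x}_1,\ldots,\mathbf{x}_{i-1}$ are, this happens for at most
$$(N-1)\,K\,|B|\le2^{(R+1-\gamma+H(p))n}=2^{(1-\delta)n}$$
values of $\mathbf{x}_i$, and so with conditional probability at most $2^{-\delta n}$. The codewords $\mathbf{x}_1,\ldots,\mathbf{x}_{i-1}$ already determine which earlier messages are $E$-bad. Multiplying conditional probabilities, we get for every $S\subseteq[N]$
$$\Pr[\text{all messages in }S\text{ are }E\text{-bad}]\le2^{-\delta n|S|}.$$

There are at most $2^{nK}$ lists $E$, and at most $2^N$ sets $S$ with $|S|\ge\varepsilon N$. By the union bound, the probability that some list has at least $\varepsilon N$ bad messages is at most
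$$2^{nK}\cdot2^N\cdot2^{-\delta\varepsilon nN}=2^{-nN\left(\delta\varepsilon-\frac KN-\frac1n\right)},\tag{1}$$
which tends to $0$. So for all large $n$ some codebook satisfies the hypothesis of Lemma 2.1, and $\mathcal{C}(\mathcal{W}_{p,\gamma})\ge R$. Letting $\delta\to0$ proves the theorem. ∎

## IV. CONCLUSION

The bound $\mathcal{C}(\mathcal{W}_{p,\gamma})\ge\gamma-H(p)$ comes down to two comparisons. The condition $NK|B|\le 2^{(1-\delta)n}$ makes each message unlikely to be bad, and it sets the rate. The condition $K=o(N)$ makes the jammer's lists few enough for a union bound, and it sets the range of $\gamma$. By (1), all but a doubly exponentially small fraction of codebooks work. We do not address whether the bound is tight for $\gamma<1$.

## APPENDIX

Nothing below is needed for Theorem 1.

### A. Nearest Neighbor decoding

The codes of [8] are decoded to the closest codeword, and ours can be too. Suppose that this decoder, under any tie-breaking rule, fails on $\mathbf{x}_i\oplus\mathbf{e}_k$. Then some $\mathbf{x}_j$ with $j\ne i$ is within distance $\|\mathbf{e}_k\|\le pn$ of that word. So $i$ is $E$-bad either in the codebook or in the codebook read backwards.

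The reversed codebook is also a random codebook. Hence, except with probability at most twice (1), every list makes fewer than $2\varepsilon N$ messages bad in one order or the other. The proof of Lemma 2.1 then gives average error below $2\varepsilon$.

### B. Repeated codewords

A random codebook may repeat a word, and Section III allows this. If distinct codewords are wanted, delete every later copy. Such a copy is $E$-bad for every $E$ and is never output by the ordered decoder. Deleting these copies therefore removes fewer than $\varepsilon N$ messages and does not increase the average error.

### C. Proof of Theorem 2

Here a tail estimate is the goal, and we use the forward and backward exposure of [1], [7]. Put
$$N=\lfloor2^{Rn}\rfloor,\qquad v=2^{-n}|\mathcal{B}(\|\mathbf{e}\|,\mathbf{0})|,\qquad m=N(N-1)v,\qquad \mu=2^{(H(p)+2R-1)n}.$$
Then $m\le\mu$ and $Nv\le2^{-\delta n}$. Also $\mu$ grows exponentially, because $H(p)+2R-1=2\gamma-1-H(p)-2\delta>0$.

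Write $A_\mathbf{e}=F\cup F'$, where $F$ consists of the messages $i$ disturbed by some $j<i$, and $F'$ of those disturbed by some $j>i$. Given the earlier codewords, $i$ belongs to $F$ with probability at most $(i-1)v$. Multiplying conditional probabilities as in Section III,
$$\mathbb{E}\,2^{|F|}=\sum_{S\subseteq[N]}\Pr[S\subseteq F]\le\prod_{i=1}^N\bigl(1+(i-1)v\bigr)\le\exp(m/2)\le2^{3m/4}.$$
By Markov's inequality, $|F|>\frac34m+2n+1$ with probability at most $2^{-2n-1}$. Reversing the order gives the same bound for $F'$. So, except with probability at most $2^{-2n}$,
$$|A_\mathbf{e}|\le\tfrac32m+4n+2.\tag{2}$$

Next, given $\mathbf{x}_i$, the other codewords fall into $\mathcal{B}(\|\mathbf{e}\|,\mathbf{x}_i\oplus\mathbf{e})$ independently, each with probability $v$. Counting only the case in which exactly one of them does, we have for large $n$
$$\mathbb{E}|A_\mathbf{e}|\ge N(N-1)v(1-v)^{N-2}\ge m(1-Nv)\ge\tfrac34m .$$
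Thus (2) implies $|A_\mathbf{e}|-\mathbb{E}|A_\mathbf{e}|\le\frac34\mu+4n+2$. This is at most $\mu$ for all large $n$, uniformly in $\mathbf{e}$. ∎

This contains Theorem 2 of [8] as stated there. The proof in [8] passes through a finer deviation bound, of order $n^3\sqrt N$, which we neither need nor reprove.
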